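\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{arcbound}{Corollary~\ref{Cor:Arc}}
\newtheorem*{diskbound}{Corollary~\ref{Cor:Disk}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{question}[equation]{Question}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bdy}{\partial}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\height}{\operatorname{ht}}

\begin{document}

\title[Arc graphs, disk graphs, and trees]{Arc graphs, disk graphs, and products of trees}
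\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fujiwara and Schleimer's quadratic bounds on the asymptotic dimensions of arc graphs and disk graphs. The proof yields linear bounds.
\end{abstract}

\maketitle

\section{Introduction}

Asymptotic dimension is a coarse invariant of metric spaces due to Gromov~\cite{Gr}.
For the curve graph of a surface $S = S_{g,b}$, it is finite by work of Bell and Fujiwara~\cite{BF}, and at most
\[
\xi'(S) = 4g - 3 + b
\]
by work of Bestvina and Bromberg~\cite{BB}.
Hamenst\"adt~\cite{Ha} gave a quadratic bound for the disk graph of a handlebody.
Fujiwara and Schleimer~\cite{FS} obtained the bound
\[
Q(S) = \frac{(4g+b)(4g+b-3)}{2} - 2
\]
both for the arc graph $\calA(S,\Delta)$ and for the disk graph $\calD(M,S)$ of a compression body.
They assemble the curve graphs of witnesses into quasi-trees of spaces~\cite{BBF} and apply~\cite{BB} to the pieces.
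For disks they must also work through the classification of witnesses and treat $I$--bundles separately.
They record another possible route, suggested by Sisto, through hierarchical hyperbolicity~\cite{BHS, Vo}.

Here we treat both graphs by one argument.
Of the machinery in~\cite{FS} we keep only a weak form of the Masur--Schleimer distance estimate: distant vertices have distant projections to some non-annular witness (Theorem~\ref{Thm:MS}).
The rest is elementary.
It uses neither~\cite{BBF} nor~\cite{BB}, and it needs no Gromov hyperbolicity and no comparison of one witness with another.
The outcome is a coarse embedding into a product of trees, with the following consequences.

\begin{arcbound}
Suppose that $\Delta$ is a non-empty union of boundary components of $S$.
If $\xi'(S) \geq 2$ then
\[
\asdim \calA(S,\Delta) \leq 3\xi'(S) - 3 \leq Q(S).
\]
If $\xi'(S) = 1$ then $\asdim \calA(S,\Delta) = 1$.
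\end{arcbound}

\noindent
The last case is that of $S_{0,4}$.
It is included in the statement in~\cite{FS}, but it must be set apart because $Q(S_{0,4}) = 0$.

\begin{diskbound}
Suppose that $S$ is the upper boundary of a non-trivial spotless compression body $M$.
Then $\asdim \calD(M,S)$ is at most $3\xi'(S) - 2$ if $b > 0$, and at most $3\xi'(S) + 1$ if $b = 0$.
In all cases
\[
\asdim \calD(M,S) \leq Q(S).
\]
\end{diskbound}

The idea is as follows.
Fix a triangulation of $S$.
An arc or curve has a \emph{stem} where two of its strands cross the same sequence of edges and then part.
Since the strands are disjoint, the stems that end by crossing a given edge in a given direction are suffixes of one another.
So they determine a point in a tree.
We show that a large subsurface projection produces a long sequence of stems, each of which forces the previous one on all neighbouring vertices.
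Such sequences measure distance in the trees.
Unlike the auxiliary embedding in~\cite{FS}, ours is not claimed to be equivariant or quasi-isometric.

Several ingredients have precedents.
Stems and returns are the right special factors and return words of symbolic dynamics~\cite{Du}, where counting one by the other is a standard device~\cite{BPS}.
The curves that we build from returns are close to unicorn arcs~\cite{HPW} and bicorn curves~\cite{PS}.
Lemma~\ref{Lem:Force} plays the role of the nesting lemma for train tracks~\cite{MM}, and splitting train tracks is also the basis of~\cite{BB}.
Distances are measured by chains of separated sets in, for example,~\cite{PSZ}.
Hume~\cite{Hu} embedded curve graphs in finite products of trees by other means.

Kopreski~\cite[Theorem~1.1]{Ko} proved that $\asdim \calA(S,\Delta) \geq 2g + b - 3$.
So for arc graphs the true order of growth is linear, and what remains is the constant.

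\begin{question}
Do $\calA(S,\Delta)$ and $\calD(M,S)$ have asymptotic dimension at most $\xi'(S)$?
\end{question}

\section{Background}

\subsection{Asymptotic dimension}

A metric space $Z$ has $\asdim Z \leq n$ if, for each $R$, it has a uniformly bounded cover such that no $R$--ball meets more than $n+1$ members.
A map $f$ is a \emph{coarse embedding} if each of $d(z,z')$ and $d(f(z),f(z'))$ is bounded above in terms of the other.
We use the following standard properties; see~\cite{BD}.

\begin{fact}
\label{Fac:Asdim}
A product of $n$ trees has asymptotic dimension at most $n$.
If $Z$ coarsely embeds in $Z'$ then $\asdim Z \leq \asdim Z'$.
If $Z$ lies in a bounded neighbourhood of a finite union of subsets $Z_i$, then $\asdim Z = \max_i \asdim Z_i$.
\end{fact}

\subsection{Arc graphs and disk graphs}

Throughout, $S = S_{g,b}$ is compact, connected, and oriented.
As in~\cite{FS}, we assume that $\xi(S) = 3g - 3 + b$ is positive.
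\emph{Arcs} and \emph{curves} are properly embedded and essential, and curves are non-peripheral.

Suppose that $\Delta$ is a non-empty union of components of $\bdy S$.
The vertices of $\calA(S,\Delta)$ are the isotopy classes of arcs with both ends on $\Delta$.

A \emph{compression body} $M$ with upper boundary $S = S \times \{1\}$ is obtained from $S \times [0,1]$ by attaching two-handles and three-handles along $S \times \{0\}$.
It is \emph{non-trivial} if the resulting lower boundary is not homeomorphic to $S$, and \emph{spotless} if no component of the lower boundary is a sphere or a disk.
We assume both.
Then $M$ is irreducible and no component of $\bdy S$ is null-homotopic in $M$.
So we may regard the vertices of $\calD(M,S)$ as the isotopy classes of curves in $S$ that bound disks in $M$.

In both graphs, edges join disjoint vertices and have length one.
Both graphs are connected, by the usual surgery argument.
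From now on $\calG$ denotes either of them.

\subsection{Subsurface projection}

Give the interior of $S$ a complete hyperbolic metric of finite area, so that the boundary components become cusps.
Arcs and curves are represented by complete geodesics.

Suppose that $X \subset S$ is a connected essential subsurface with $\xi(X) \geq 1$.
Its curve graph $\calC(X)$ has the usual Farey edges when $\xi(X) = 1$.
The distance $d_X$ in $\calC(X)$ is bounded above in terms of intersection number~\cite[Lemma~2.1]{MM}, and curves at distance at least three fill $X$.

Let $S^X$ be the cover of $S$ corresponding to $\pi_1(X)$.
It is homeomorphic to the interior of $X$.
We call the interior of its convex core simply the \emph{core}.
The core embeds in $S$, contains all curves of $X$, and has convex preimage in the universal cover.
A geodesic in $S^X$ is \emph{essential} if it crosses some closed geodesic.
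For example, curves of $X$ are essential.

We call $X$ a \emph{witness} for $\calG$ if no vertex of $\calG$ can be isotoped off $X$.
In that case each vertex $\alpha$ has an essential lift to $S^X$.
Each essential lift is a curve of $X$, or is an arc and yields a disjoint curve by surgery with $\bdy X$.
The curves so obtained form the \emph{projection} $\pi_X(\alpha)$, which has diameter at most three~\cite[Section~4]{MS}.
We write $d_X(\alpha,\beta)$ for the diameter of $\pi_X(\alpha) \cup \pi_X(\beta)$.

A witness for $\calA(S,\Delta)$ contains $\Delta$, since otherwise its complement contains an arc with both ends on $\Delta$.
For the same reason no annulus meets every vertex of $\calA(S,\Delta)$.

\begin{theorem}[Masur--Schleimer]
\label{Thm:MS}
For each $K$ there is an $L$ with the following property.
If $d_\calG(\alpha,\beta) \geq L$ then $d_X(\alpha,\beta) \geq K$ for some witness $X$. \qed
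\end{theorem}

This is the case of their distance estimate in which every term falls below the cut-off; see~\cite[Theorem~13.1]{MS} for arcs and~\cite[Theorem~19.9]{MS} for disks.
For large cut-offs, annuli contribute nothing in the disk graph~\cite[Theorem~10.1]{MS}.
We quote these results in the same generality as~\cite{FS} does.
(The arXiv version of~\cite{MS} numbers the disk estimate 19.1 and phrases it for handlebodies.)

\subsection{The triangulation}

Suppose that $b > 0$.
Choose a cusp $p$, belonging to $\Delta$ if $\calG$ is the arc graph.
Join each other cusp $q$ to $p$ by an edge, and enclose this edge by a loop at $p$ bounding a once-punctured \emph{monogon}.
Take these monogons disjoint and extend to a geodesic ideal triangulation.
The triangles outside the monogons are \emph{ordinary}; there are $t = \xi'(S)$ of them.
The monogons serve only to lower the constants.
Since geodesics are in minimal position, we have the following.

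\begin{fact}
\label{Fac:Monogon}
Disjoint arcs and curves with no end at $q$ meet the interior of its monogon in nested segments.
Each starts on the loop, crosses the inner edge once, and returns to the loop.
\end{fact}

Suppose instead that $b = 0$.
Take the metric given by the regular $4g$--gon and triangulate by diagonals.
Move the single vertex $p$ slightly, keeping the edges geodesic, so that it lies on no closed geodesic.
Now all triangles are called ordinary; there are $t = \xi'(S) + 1$ of them.

In both cases edges are open, and we lift the triangulation to all covers.

\subsection{Words and stems}

In $S$ or one of its covers, a \emph{letter} is a transversely oriented edge.
Let $N$ be the number of letters of $S$.
Exactly $3t$ of these point into ordinary triangles; we call them \emph{ordinary} as well.

A \emph{word} is a non-empty finite sequence of letters describing a path without backtracking in the dual graph.
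Thus a word has exactly two \emph{extensions} by one letter on the right.
Reversing the path gives the \emph{inverse} word, and no word is its own inverse.
A geodesic \emph{spells} $w$ if, run in one of its two directions, it crosses the letters of $w$ consecutively.
A closed geodesic may be run around any number of times.

\begin{fact}
\label{Fac:Between}
Suppose that two geodesic segments spell $w$.
Suppose that a complete geodesic crosses neither segment, and crosses the first edge of $w$ between them.
Then it spells $w$, starting at that crossing.
\end{fact}

Indeed, in the universal cover it separates the two segments, so it crosses every edge that both of them cross.

\begin{fact}
\label{Fac:Period}
Suppose that $x$ and $y$ are closed geodesics, possibly equal.
In the universal cover, the words spelled by both a lift of $x$ and a different lift of $y$ have bounded length.
\end{fact}

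Indeed, a long common word forces the two periodic crossing sequences to agree.
The two lifts are then axes of a common deck transformation.

\begin{definition}
A word is a \emph{stem} of a geodesic $\gamma$ if $\gamma$ spells both of its extensions.
The \emph{type} of a word is the image in $S$ of its last letter.
\end{definition}

An arc in $S$ has finitely many stems, as it crosses the edges finitely often.
By Fact~\ref{Fac:Period}, a curve also has finitely many stems.

\begin{lemma}
\label{Lem:Suffix}
Suppose that $\gamma$ is an arc or curve in $S$, or a curve of $X$ in $S^X$.
If two stems of $\gamma$ have the same type, then one is a suffix of the other.
\end{lemma}

\begin{proof}
We first work in $S$.
Let $e$ be the type.
The strands of $\gamma$ crossing $e$ are disjoint, so those that next turn left lie to the left of those that next turn right.
Let $\lambda$ be the rightmost crossing that is followed by a left turn.
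A stem $s$ of type $e$ gives two strands spelling $s$, with $\lambda$ weakly between their ends.
By Fact~\ref{Fac:Between}, applied to $s^{-1}$, the geodesic $\gamma$ spells $s$ as it arrives at $\lambda$.
Since $\lambda$ does not depend on $s$, we are done.

In $S^X$, define $\lambda$ using the image of $\gamma$ in $S$.
The lift of $\lambda$ between the two strands lies in the core, by convexity.
As the core embeds in $S$, this lift lies on $\gamma$ and does not depend on $s$.
We conclude as before.
\end{proof}

\section{Words in a witness}

Fix a witness $X$.
In this section all words and geodesics lie in $S^X$, and curves are vertices of $\calC(X)$.
No constant will depend on $X$.

\subsection{Returns}

Suppose that $u$ is a word, with first edge $E$.
An \emph{occurrence} of $u$ in another word is a copy of $u$ or of $u^{-1}$.
Its \emph{base} is the first letter of the copy of $u$, or the last letter of the copy of $u^{-1}$.
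Copies of $u$ and $u^{-1}$ cannot overlap, as the overlap would be its own inverse.
So occurrences appear in the same order as their bases.

A \emph{return} of $u$ is a word with exactly two occurrences of $u$, one at each end.
A \emph{double return} has exactly three, again with one at each end.
The path between the two bases of a return gives an element of $\pi_1(S^X, E)$, called its \emph{loop}; here the contractible set $E$ serves as basepoint.
Note that if $u$ is a prefix of $u'$, then the loop of a return of $u'$ is the product of the loops of the returns of $u$ inside it.

\begin{definition}
A \emph{$u$--curve} of a word $w$ is a curve represented by a product of at most two loops of returns of $u$ appearing in $w^{\pm 1}$.
A $u$--curve of a curve $x$ is a $u$--curve of some word spelled by $x$.
\end{definition}

Suppose that the curve $x$ spells $u$.
Let $J \subset E$ be the shortest segment containing the bases of all occurrences of $u$ along $x$.
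By Fact~\ref{Fac:Between}, every point of $x \cap J$ is such a base.
So $J$ cuts $x$ into segments, the \emph{petals}, which represent the loops of the returns spelled by $x$.

\begin{lemma}
\label{Lem:Returns}
Suppose that the curve $x$ spells $u$, and consider the returns of $u$ that $x$ spells.
\begin{enumerate}
\item
Given $k$ distinct returns, there are at least $k-2$ words, of distinct types, that begin with $u^{\pm1}$ and have both extensions among the prefixes of the given returns.
In particular $k \leq N+2$.
\item
Curves represented by products of $k$ and of $l$ loops of returns have intersection number at most $kl$.
\item
Each double return spelled by $x$ has a $u$--curve.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)
No return is a prefix of another.
So the prefixes of length at least $|u|$ form at most two binary trees, rooted at $u$ and $u^{-1}$, with $k$ leaves in all.
There are thus at least $k-2$ branch points.
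Each is a stem of $x$ whose only occurrence of $u$ is at its start.
So none is a proper suffix of another.
By Lemma~\ref{Lem:Suffix}, their types are distinct.

(2)
Draw the products using disjoint parallel copies of petals, joined by chords in a disk neighbourhood of $J$.
Two chords cross at most once.

(3)
If $J$ is a point then $x$ is the desired curve.
Otherwise the double return runs over two distinct petals $\ell$ and $\ell'$.
Let $P$ be a regular neighbourhood of $J \cup \ell \cup \ell'$.
If $P$ is a one-holed torus then $\ell$ gives a non-separating curve.
If not, $P$ is a pair of pants whose boundary components represent $\ell$, $\ell'$, and $\ell \ell'^{\pm 1}$.
Suppose that each of these cuts a disk or an annulus off $X$.
Since $\xi(X) \geq 1$, one of these disks or annuli contains $P$.
So every loop in $P$ is trivial or peripheral in $X$.

However, $x$ crosses $J$ in the same direction at two of the three bases.
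Close up the segment between these two along $J$, and let $h$ be the corresponding deck transformation of the universal cover.
A lift of $J$ is crossed in the same direction by an oriented lift $\tilde{x}$ and by $h\tilde{x}$.
If these lifts are equal, the loop is a non-trivial power of $x$.
If not, the half-planes to their left are strictly nested, so $h$ is hyperbolic and its axis crosses $\tilde{x}$.
Either way the loop is neither trivial nor peripheral, a contradiction.
\end{proof}

\begin{lemma}
\label{Lem:Step}
There is a constant $D = D(S)$ with the following property.
Suppose that the curve $x$ spells $u$.
Then $x$ spells a double return $u'$ of $u$, with prefix $u$, such that every $u$--curve of $x$ is within distance $D$ of every $u'$--curve of $x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Returns}(1), the curve $x$ spells at most $B = (N+2)^2$ double returns of $u$.
Consider $4B+1$ consecutive occurrences of $u$ along $x$.
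After possibly reversing direction, $2B+1$ of them are copies of $u$.
Three of these begin the same double return; call it $u'$.

Thus $x$ spells a double return of $u'$ with at most $4B+3$ occurrences of $u$.
By Lemma~\ref{Lem:Returns}(3) this word has a $u'$--curve $c$, which is a product of at most $8B+4$ loops of returns of $u$.
Lemma~\ref{Lem:Returns}(2), applied to $u$ and to $u'$, bounds the intersection number of $c$ with every $u$--curve and every $u'$--curve of $x$.
\end{proof}

\subsection{Filling}

\begin{definition}
We write $u \prec w$ if the loops of the returns of $u$ appearing in $w$ generate $\pi_1(S^X, E)$.
\end{definition}

This relation has two consequences: it passes words to disjoint geodesics, and it produces stems.

\begin{lemma}
\label{Lem:Force}
Suppose that $u \prec w$.
Suppose that $\gamma$ and $\gamma'$ are properly embedded geodesics, disjoint or equal, with $\gamma'$ essential.
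If $\gamma$ spells $w$ then $\gamma'$ spells $u$.
\end{lemma}

\begin{proof}
We may assume that they are disjoint.
Let $\omega \subset \gamma$ be a segment spelling $w$.
Let $I \subset E$ be the shortest segment containing the bases of the occurrences of $u$ along $\omega$.
Every closed geodesic is homotopic into $\omega \cup I$.
Since $\gamma'$ is essential it meets $\omega \cup I$, and so it crosses $I$.
Now apply Fact~\ref{Fac:Between}.
\end{proof}

\begin{lemma}
\label{Lem:Ordinary}
Suppose that $u \prec w$ and that a curve $x$ spells $w$.
Then some word of ordinary type begins with $u^{\pm1}$ and has both extensions appearing in $w^{\pm 1}$.
If $X$ contains the cusp $p$ and $\xi'(S) \geq 2$, then there are two such words, of distinct types.
\end{lemma}

\begin{proof}
Let $r \geq 2$ be the rank of $\pi_1(X)$.
Counting inverses, at least $2r$ returns of $u$ appear in $w^{\pm 1}$.
Lemma~\ref{Lem:Returns}(1) gives $2r-2$ stems of $x$, of distinct types, that have the required form.
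If $S$ is closed then all types are ordinary and we are done.

Suppose that the type of one of these stems points into the triangle in the monogon about $q$.
By Fact~\ref{Fac:Monogon}, the type is the letter entering the monogon.
So two strands of $x$ enter along one edge of $S^X$ and go around $q$ in opposite directions.
The part of the edge between them lies in the core, so its image in $S$ misses $\bdy X$.
On the other hand, this image contains the gap between the ends of the innermost segment of $x \cup \bdy X$ in the monogon.
Hence $X$ contains $q$.

Now write $X = S_{g',b'}$, so that $r = 2g' + b' - 1$.
Let $k$ be the number of cusps other than $p$ in $X$.
We have shown that the number of ordinary types is at least
\[
2r - 2 - k = \xi'(X) + (b' - k - 1).
\]
Here $\xi'(X) \geq 1$ and $b' - k \geq 1$.
If $X$ contains $p$, then either $X = S$ or $b' - k \geq 2$.
Both claims follow.
\end{proof}

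\subsection{Chains}

\begin{proposition}
\label{Prop:Chain}
For each $n$ there is a $K = K(n,S)$ with the following property.
Suppose that $x$ and $y$ are curves with $d_X(x,y) \geq K$.
Then, after possibly exchanging $x$ and $y$, there are words
\[
w_0 \prec w_1 \prec \cdots \prec w_n
\]
such that $x$ spells $w_n$ and $y$ does not spell $w_0$.
\end{proposition}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $S$.
We first find words $u_0$ and $v_0$, spelled by $x$ and $y$ respectively, such that
\begin{enumerate}
\item[(i)]
some $u_0$--curve of $x$ is a bounded distance from some $v_0$--curve of $y$, and
\item[(ii)]
$|u_0| = |v_0|$, and no longer word has a double return spelled by both $x$ and $y$.
\end{enumerate}

Suppose that some word has a double return spelled by both curves.
By Fact~\ref{Fac:Period} there is a longest such word; take it for both $u_0$ and $v_0$.
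Then (i) follows from Lemma~\ref{Lem:Returns}(3).

Suppose that there is no such word.
Take a shortest word spelled by $x$ that crosses some edge three times.
It is a double return of a letter $u_0$, and its $u_0$--curves have representatives in the core crossing each edge at most six times.
Choose $v_0$ in the same way for $y$.
The edges cut the core into disks, each with at most three sides on edges.
At most $N$ of these disks have three such sides, because the core embeds in $S$ and a triangle cannot hold two disjoint tripods joining its sides.
We may draw our two curves with parallel strands along each chain of two-sided disks.
They then cross only in the three-sided disks, and only boundedly often.
This gives (i).

Now apply Lemma~\ref{Lem:Step} repeatedly to obtain words $u_0, u_1, u_2, \ldots$ spelled by $x$.
Let $c_j$ be a $u_j$--curve of $u_{j+1}$.
Then $d_X(c_j, c_{j+1}) \leq D$.
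For large $j$ the word $u_j$ has only one base on $x$, by Fact~\ref{Fac:Period}, and so $c_j = x$.
In the same way $v_0$ gives curves $c'_j$, eventually equal to $y$.
By (i) and Lemma~\ref{Lem:Step}, the distance $d_X(c_2, c'_2)$ is bounded.
So, taking $K$ large and possibly exchanging $x$ and $y$, we have
\[
d_X(c_2, x) \geq n(2D+2) + 3.
\]
By (ii), the curve $y$ does not spell $u_2$.

Suppose that $d_X(c_i, x) \geq 3$.
Let $j > i$ be least with $d_X(c_i, c_j) \geq 3$.
Both $c_i$ and $c_j$ are products of loops of returns of $u_i$ appearing in $u_{j+1}^{\pm1}$.
The corresponding petals, together with the segment $J$ for $u_i$, thus form a connected embedded graph carrying two curves that fill $X$.
The complement of this graph consists of disks and peripheral annuli, so the graph carries all of $\pi_1(X)$.
Therefore
\[
u_i \prec u_{j+1}
\qquad \text{and} \qquad
d_X(c_i, c_{j+1}) \leq 2D + 2.
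\]
Starting from $w_0 = u_2$, we may take this step $n$ times.
\end{proof}

\section{Bounds for the arc and disk graphs}

\subsection{Trees of stems}

Fix a letter $e$ of $S$.
For a word $s$ in $S$ ending in $e$, let $V(s)$ be the set of vertices of $\calG$ having $s$ as a stem.
If $s$ is a suffix of $s'$ then $V(s') \subset V(s)$.
We write $s \ll s'$ if $s$ is a proper suffix of $s'$ and $V(s)$ contains the closed $1$--neighbourhood of $V(s')$.
The \emph{height} $\height(s)$ is the largest $k$ for which there is a chain $s_1 \ll \cdots \ll s_k = s$.

The words ending in $e$ form a tree, in which the parent of a word is obtained by deleting its first letter.
We add the empty word as the root, with height zero.
Height does not decrease from parent to child, since the child can replace the parent at the end of a chain.
It increases by at most one, since the penultimate term of a chain for the child is a suffix of the parent.

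Let $\calT_e$ be the tree obtained by collapsing the edges along which height is constant.
If $\sigma \wedge \tau$ denotes the longest common suffix, then
\[
d_{\calT_e}(\sigma,\tau) = \height(\sigma) + \height(\tau) - 2\height(\sigma \wedge \tau).
\]
For a vertex $\alpha$ of $\calG$, let $\phi_e(\alpha) \in \calT_e$ be its longest stem of type $e$, or the root if it has none.
By Lemma~\ref{Lem:Suffix}, we have $\alpha \in V(s)$ exactly when $s$ is a suffix of this longest stem.

\begin{lemma}
\label{Lem:Tree}
The map $\phi_e$ is $2$--Lipschitz.
Moreover, suppose that $s_0 \ll \cdots \ll s_m$ end in $e$, that $\alpha \in V(s_m)$, and that $\beta \notin V(s_0)$.
Then $d_{\calT_e}(\phi_e(\alpha), \phi_e(\beta)) \geq m$.
\end{lemma}

\begin{proof}
Let $\sigma$ and $\tau$ be the words defining $\phi_e(\alpha)$ and $\phi_e(\beta)$.
Suppose that $\alpha$ and $\beta$ are adjacent.
Then every $s \ll \sigma$ is a suffix of $\tau$, so $\height(\sigma \wedge \tau) \geq \height(\sigma) - 1$.
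The first claim follows by symmetry.

In the second claim, $s_m$ is a suffix of $\sigma$ while $s_0$ is not a suffix of $\tau$.
So $\sigma \wedge \tau$ is a suffix of $s_0$, and the distance is at least $\height(s_m) - \height(s_0) \geq m$.
\end{proof}

\subsection{Embedding the graphs}

\begin{theorem}
\label{Thm:Embed}
For each $m$ there is an $L$ with the following property.
If $d_\calG(\alpha,\beta) \geq L$ then
\[
d_{\calT_e}(\phi_e(\alpha), \phi_e(\beta)) \geq m
\]
for some ordinary letter $e$.
If $\calG$ is an arc graph and $\xi'(S) \geq 2$, then this holds for at least two ordinary letters.
In particular, the maps $\phi_e$ coarsely embed $\calG$ in a product of $3t$ trees.
\end{theorem}

\begin{proof}
Set $n = 2N^2 m + 4$ and take $K$ from Proposition~\ref{Prop:Chain}.
By Theorem~\ref{Thm:MS}, if $L$ is large then there is a witness $X$ with $d_X(\alpha,\beta) \geq K + 6$.
Choose essential lifts $\tilde\alpha$ and $\tilde\beta$ in $S^X$.
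Choose $x \in \pi_X(\alpha)$ disjoint from or equal to $\tilde\alpha$, and choose $y \in \pi_X(\beta)$ likewise.
Then $d_X(x,y) \geq K$.
After possibly exchanging $\alpha$ and $\beta$, we obtain words $w_0 \prec \cdots \prec w_n$ such that $x$ spells $w_n$ and $y$ does not spell $w_0$.

Let $U_j$ be the set of vertices of $\calG$ that spell the image of $w_j$ in $S$.
Equivalently, these are the vertices with a lift that spells $w_j$.
Every vertex has an essential lift, and lifts of equal or adjacent vertices are disjoint or equal.
So Lemma~\ref{Lem:Force} gives the following.
\begin{itemize}
\item
$U_j$ contains the closed $1$--neighbourhood of $U_{j+1}$.
\item
$\alpha \in U_{n-1}$, since $x$ spells $w_n$.
\item
$\beta \notin U_2$, since otherwise $\tilde\beta$ spells $w_1$ and then $y$ spells $w_0$.
\end{itemize}

For each even $j$ with $2 \leq j \leq n-2$, apply Lemma~\ref{Lem:Ordinary} to $w_j \prec w_{j+1}$ and project to $S$.
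This gives a word $s_j$ of ordinary type with
\[
U_{j+1} \subset V(s_j) \subset U_j
\qquad \text{and} \qquad
|w_j| \leq |s_j| < |w_{j+1}|.
\]
In particular $V(s_j)$ contains $\alpha$ but not $\beta$.

Suppose that $i < j$ and that $s_i$ and $s_j$ have the same type.
Both are stems of $\alpha$, so $s_i$ is a proper suffix of $s_j$ by Lemma~\ref{Lem:Suffix}.
The $1$--neighbourhood of $V(s_j)$ lies in $U_{j-1} \subset U_{i+1} \subset V(s_i)$.
Thus $s_i \ll s_j$.
There are $N^2 m + 1$ values of $j$, so some type arises $m+1$ times.
Lemma~\ref{Lem:Tree} now gives the desired inequality.

Finally, suppose that $\calG$ is an arc graph and $\xi'(S) \geq 2$.
Then $X$ contains $p$, so Lemma~\ref{Lem:Ordinary} supplies two types for each $j$.
Some pair of types arises $m+1$ times, and the argument applies to both of its members.
\end{proof}

\subsection{Counting the trees}

Theorem~\ref{Thm:Embed} gives $\asdim \calG \leq 3t$, which is already at most $Q(S)$ when $\xi'(S) \geq 4$.
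The next lemma saves two more trees.

\begin{lemma}
\label{Lem:Corner}
Suppose that $\alpha$ is a curve, or an arc with both ends at $p$.
Then there are two ordinary letters, neither of which is the type of a stem of $\alpha$.
\end{lemma}

\begin{proof}
Suppose that every corner of every ordinary triangle is cut off by a segment of $\alpha$.
In each such corner take the segment nearest to $p$.
In each monogon take the outermost segment (Fact~\ref{Fac:Monogon}).
These segments join up to form a loop encircling $p$.
This loop must be all of $\alpha$, a contradiction.

So some corner of an ordinary triangle is not cut off.
Take the two letters that enter the triangle through the sides at this corner.
\end{proof}

\begin{corollary}
\label{Cor:Arc}
Suppose that $\Delta$ is a non-empty union of boundary components of $S$.
If $\xi'(S) \geq 2$ then
\[
\asdim \calA(S,\Delta) \leq 3\xi'(S) - 3 \leq Q(S).
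\]
If $\xi'(S) = 1$ then $\asdim \calA(S,\Delta) = 1$.
\end{corollary}

\begin{proof}
Every vertex is within distance two of an arc with both ends at $p$.
Sort these arcs into finitely many classes, according to the pair of letters given by Lemma~\ref{Lem:Corner}.
On each class two of the maps $\phi_e$ are constant, so the class coarsely embeds in a product of $3t-2$ trees.
If $\xi' = \xi'(S)$ is at least two, then Theorem~\ref{Thm:Embed} lets us discard any one further tree.
Fact~\ref{Fac:Asdim} now gives the linear upper bounds.
Also,
\[
Q(S) - (3\xi' - 3) = \tfrac{1}{2}(\xi' - 1)(\xi' - 2) \geq 0.
\]
When $\xi' = 1$ the graph is connected and unbounded, since $\pi_S$ is coarsely Lipschitz and coarsely onto the Farey graph.
So its asymptotic dimension is not zero.
\end{proof}

\begin{corollary}
\label{Cor:Disk}
Suppose that $S$ is the upper boundary of a non-trivial spotless compression body $M$.
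Then $\asdim \calD(M,S)$ is at most $3\xi'(S) - 2$ if $b > 0$, and at most $3\xi'(S) + 1$ if $b = 0$.
In all cases
\[
\asdim \calD(M,S) \leq Q(S).
\]
\end{corollary}

\begin{proof}
Sorting the vertices as above gives $\asdim \calD(M,S) \leq 3t - 2$, which is the first claim.
If $b = 0$ then $\xi' \geq 5$ and $Q(S) - (3\xi' + 1) = \frac{1}{2}(\xi'^2 - 3\xi' - 6)$ is positive.
If $b > 0$ and $\xi' \geq 3$ then $Q(S) - (3\xi' - 2) = \frac{1}{2}\xi'(\xi' - 3)$ is non-negative.

The remaining surfaces are $S_{0,4}$, $S_{1,1}$, and $S_{0,5}$.
The first two contain no pair of distinct disjoint curves.
In the third, any such pair cobounds a pair of pants with a component of $\bdy S$.
That component is not null-homotopic in $M$, so the two curves do not both bound disks.
In all three cases the connected graph $\calD(M,S)$ has no edges.
It is therefore a point, and has asymptotic dimension $0 \leq Q(S)$.
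\end{proof}

\end{document}
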